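\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit exponents for the metric entropy\\ of the Banach--Mazur compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that the number $N(\B_n,r)$ of balls of radius $r$ needed to cover the Banach--Mazur compactum is doubly exponential in $n$. We locate $n^{-1}\log\log N(\B_n,r)$, for every $r>1$ and large $n$, in an explicit interval of length less than $1-\log 2$. Its endpoints are the random coding exponent and the first Kabatiansky--Levenshtein exponent for spherical codes. We also show that, up to polynomial factors and a small change of radius, $\log N(\B_n,r)$ is the largest size of a matrix of rank $n$ with unit diagonal and other entries bounded by $1/r$. The main tool is an extension of the Kabatiansky--Levenshtein bound to matrices that are neither positive nor symmetric. We obtain the corresponding exponents for operator spaces, and extend Pisier's local theorem to the optimal range of radii. Finally, the diameter of $\B_n$ is at most $\theta n$ for an absolute constant $\theta<1$.
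\end{abstract}

Let $\B_n$ be the set of real $n$-dimensional normed spaces, taken up to isometry, with the Banach--Mazur distance $d(E,F)=\inf\|u\|\|u^{-1}\|$. For $r>1$, write $N(\B_n,r)$ for the least number of balls $\{F\mid d(E,F)<r\}$ needed to cover $\B_n$, and $M(\B_n,r)$ for the largest number of spaces at mutual distance at least $r$. The triangle inequality gives $M(\B_n,r^2)\le N(\B_n,r)$.

For fixed $n$ and $r\to1$, the order of $\log N(\B_n,r)$ was found by Bronshtein \cite{Br}. For fixed $r$ and large $n$, the main theorem of Pisier \cite{Pi} provides constants $b_r,c_r>0$ such that
\[
\exp\exp(b_rn)\le N(\B_n,r)\le\exp\exp(c_rn).
\]
Our subject is the value of these constants. Put $H(a)=(1+a)\log(1+a)-a\log a$ and
\[
a(r)=\frac12\Big(\frac r{\sqrt{r^2-1}}-1\Big),\qquad
\alpha(r)=\frac12\log\frac{r^2}{r^2-1},\qquad \kappa(r)=H(a(r)).
\]
Theorem \ref{main} shows that, for every $r>1$,
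\begin{equation}\label{intro}
\alpha(r)-o(1)\le n^{-1}\log\log N(\B_n,r)\le\kappa(r)+o(1)\qquad(n\to\infty),
\end{equation}
and that the same holds for $M(\B_n,r^2)$. The difference $\kappa(r)-\alpha(r)$ is always less than $1-\log2<0.307$, although both terms tend to infinity as $r\to1$.

Both sides of \eqref{intro} improve the earlier bounds known to us. For the lower bound, \cite{Pi} records the exponent $1/(2r^2)<\alpha(r)$, and the work of Litvak, Rudelson and Tomczak-Jaegermann \cite{LRT} gives $c/r^2$. Upper bounds come from approximation by polytopes. Barvinok's theorem \cite{Bar} gives an exponent which exceeds $\kappa(r)$ for every $r$, by a factor tending to $e$ as $r\to\infty$. At $r=2$ it is about $0.569$, whereas $\kappa(2)\approx0.278$ and $\alpha(2)\approx0.144$. For $r$ near $1$, the theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR} (see also \cite{AFM}) gives $\frac12\log\frac1{r-1}+C$ with an unspecified constant $C$.

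We do not determine the exact exponent. As $r\to\infty$ we have $\alpha(r)\sim1/(2r^2)$ and $\kappa(r)\sim(\log r)/(2r^2)$. However, Theorem \ref{equiv} shows that finding the exponent is equivalent to the problem of perturbed identity matrices studied by Alon \cite{Al}, in which the same logarithm is undecided. Milo \cite{Mi} recently derived the coarse form of Barvinok's theorem from a rank bound for perturbed \emph{triangular} matrices. Our Lemma \ref{norming} is close to this in spirit, but it controls the entries on both sides of the diagonal, which is what makes a converse possible.

These results are proved in \S\ref{s1}. In \S\ref{s2} we show that every ball of radius $R$ contains a doubly exponential $r$-separated family whenever $r<R^2$. This was proved in \cite{Pi} for $r<R$, and the full range was left open there. In \S\ref{s3} we prove the analogue of \eqref{intro} for operator spaces. In \S\ref{s4} we let $r$ grow with $n$, and answer a question of Lassak and Szarek \cite{LS} on the diameter of $\B_n$.

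\section{Covering and packing exponents}\label{s1}

Let $A(n,r)$ be the largest $K$ for which there are vectors $x_1,\dots,x_K\in\R^n$ and linear forms $y_1,\dots,y_K$ on $\R^n$ with
\begin{equation}\label{system}
y_i(x_i)=1,\qquad |y_j(x_i)|\le1/r\quad(i\ne j).
\end{equation}
Equivalently, $(y_j(x_i))$ is a $K\times K$ matrix of rank at most $n$ satisfying these conditions. We often use the volume bound: an $\eta$-separated subset of the unit ball of a real $D$-dimensional normed space has at most $(1+2/\eta)^D$ elements. In particular, every subset of that ball contains an $\eta$-net of at most this size.

\begin{thm}\label{main}
For every $r>1$,
\[
\alpha(r)\le\liminf_{n\to\infty}\frac{\log\log M(\B_n,r^2)}n
\le\limsup_{n\to\infty}\frac{\log\log N(\B_n,r)}n\le\kappa(r).
\]
\end{thm}

The upper bound combines the next two statements, which hold in every dimension.

\begin{thm}\label{equiv}
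Let $n\ge1$, $r>1$, $0<\vp\le1$ and $\Lambda=\log(9nr/\vp)$. Then
\begin{align}
\log N(\B_n,(1+\vp)^2r)&\le3n^2\Lambda^2A(n,r),\label{up}\\
\log N(\B_n,r)&\ge A(n,(1+\vp)r)\log2-n^2\Lambda.\label{low}
\end{align}
\end{thm}

Write $D_j=\binom{n+j}{n}$, and let $T_l$ be the Chebyshev polynomial of degree $l$.

\begin{thm}\label{rank}
If the integers $k\ge0$ and $l\ge1$ satisfy $T_l(r)^2\ge2D_{k+l}/D_k$, then $A(n,r)\le2D_{k+l}$. Consequently $A(n,r)$ is finite, and
\[
\limsup_{n\to\infty}n^{-1}\log A(n,r)\le\kappa(r).
\]
\end{thm}

For Gram matrices, the last inequality is due to Kabatiansky and Levenshtein \cite{KL}, whose proof relies on positive definiteness. The case $k=0$ is Alon's argument \cite{Al}, with Chebyshev polynomials as in \cite{Bar}. The new step is to multiply the matrix entrywise by a projection onto polynomials of degree $k$. The Chebyshev polynomial then has to overcome only the growth in dimension from degree $k$ to degree $k+l$.

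We need two known facts, and include their short proofs. The first is a weak form of Macaulay's theorem on Hilbert functions \cite{Mac}. The second is a form of the scaling theorem of Barthe \cite{Bt} and Forster \cite{Fo}.

\begin{lem}\label{mac}
Let $Z\subset\R^n$ be finite, let $V_j$ be the space of restrictions to $Z$ of polynomials of degree at most $j$, and let $h_j=\dim V_j$. Then $h_j/D_j$ is nonincreasing in $j$.
\end{lem}

\begin{proof}
Add a coordinate $z_0=1$, so that $V_j$ is spanned by the monomials of degree exactly $j$ in $z_0,\dots,z_n$. Order these lexicographically. Call a monomial standard if, on $Z$, it is not a linear combination of earlier monomials of the same degree. There are $h_j$ standard monomials of degree $j$. Multiplication by a variable preserves the order, so every divisor of a standard monomial is standard. Summing over the standard $z^\gamma$ of degree $j+1$ and the standard $z^\beta$ of degree $j$, we get
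\[
(j+1)h_{j+1}=\sum_{i=0}^n\sum_\gamma\gamma_i\le\sum_{i=0}^n\sum_\beta(\beta_i+1)=(n+j+1)h_j.
\]
Since $D_{j+1}/D_j=(n+j+1)/(j+1)$, the lemma follows.
\end{proof}

\begin{lem}\label{balance}
Let $v_1,\dots,v_K\in\R^D$ be nonzero and let $\lambda>D/K$. There are a nonempty set $S\subset\{1,\dots,K\}$ and weights $w_i>0$ such that the orthogonal projection $P$ of $\R^S$ onto
$\{(w_i\langle v_i,\xi\rangle)_{i\in S}\mid\xi\in\R^D\}$
satisfies $P_{ii}\le\lambda$ for all $i\in S$.
\end{lem}

\begin{proof}
Let $\rk(I)$ be the dimension of the span of $(v_i)_{i\in I}$. Choose a nonempty $S$ minimizing $\mu=\rk(S)/|S|$, so that $\mu\le D/K$. Working in the span of $(v_i)_{i\in S}$, define
\[
\phi(s)=\log\det\Big(\sum_{i\in S}e^{s_i}v_iv_i^T\Big)-\mu\sum_{i\in S}s_i\qquad(s\in\R^S).
\]
Given $s$, order $S$ by decreasing $s_i$ and extract a basis $(v_i)_{i\in J}$ greedily. Every initial segment $I$ satisfies $|J\cap I|=\rk(I)\ge\mu|I|$, with equality for $I=S$. Summation by parts gives $\sum_Js_i\ge\mu\sum_Ss_i$. Hence $\phi(s)\ge\log\det\sum_Jv_iv_i^T$. There are finitely many bases, so $\phi$ is bounded below.

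Therefore $\phi(s)+(\lambda-\mu)\sqrt{1+|s|^2}$ has a minimum, at which $|\nabla\phi|\le\lambda-\mu$. For the weights $w_i=e^{s_i/2}$ we have $\partial_i\phi=P_{ii}-\mu$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Take a system \eqref{system}, and note that the $x_i$ are distinct. Let $v_i\in\R^{D_k}$ list the values at $x_i$ of all monomials of degree at most $k$. Fix $\lambda>D_k/K$, apply Lemma \ref{balance}, and use the notation of Lemma \ref{mac} for $Z=\{x_i\mid i\in S\}$. The range of $P$ is $wV_k$, where $w$ acts by pointwise multiplication. Define
\[
Q_{ij}=\frac{T_l(r\,y_j(x_i))}{T_l(r)}\,P_{ij}\qquad(i,j\in S).
\]
Each column of $Q$ is the product of an element of $V_l$ and an element of $wV_k$. It therefore lies in $wV_{k+l}$, and $\rk Q\le h_{k+l}$. Also $\tr Q=\tr P=h_k$. Since $|T_l|\le1$ on $[-1,1]$,
\[
\sum_{i,j}Q_{ij}^2\le\sum_iP_{ii}^2+T_l(r)^{-2}\sum_{i,j}P_{ij}^2\le(\lambda+T_l(r)^{-2})h_k.
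\]
Every real square matrix satisfies $(\tr Q)^2\le\rk Q\cdot\sum Q_{ij}^2$, by Cauchy--Schwarz for its singular values. Together with Lemma \ref{mac}, this gives
\[
\frac{D_k}{D_{k+l}}\le\frac{h_k}{h_{k+l}}\le\lambda+T_l(r)^{-2}\le\lambda+\frac{D_k}{2D_{k+l}}.
\]
Letting $\lambda\downarrow D_k/K$ yields $K\le2D_{k+l}$.

Now let $a=a(r)$. We have $1+1/a=(r+\sqrt{r^2-1})^2$, so $T_l(r)^2\ge\frac14(1+1/a)^l$. Fix $b>a$ and take $k=\lceil bn\rceil$. Then $D_{k+l}/D_k\le(1+1/b)^l$, so the hypothesis holds for some $l$ independent of $n$. By Stirling's formula, $n^{-1}\log D_{k+l}\to H(b)$. Finally let $b\downarrow a$.
\end{proof}

The next lemma passes from matrices to norms.

\begin{lem}\label{norming}
Let $E\in\B_n$, $r>1$, $0<\vp\le1$ and $R=(1+\vp)r$. There are $k\le3nA(n,r)\log(5r/\vp)$ forms $y_1,\dots,y_k$ of norm one on $E$ such that
\[
\max_j|y_j(x)|\ge\|x\|/R\qquad(x\in E).
\]
\end{lem}

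\begin{proof}
Write $A=A(n,r)$ and $\eta=1/r-1/R=\vp/R$. Take an $\eta$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le(5r/\vp)^n$. For each $x\in\mathcal N$, choose a form $y_x$ with $\|y_x\|=y_x(x)=1$. Say that $x$ detects $x'$ if $|y_x(x')|>1/r$.

Let $W\subset\mathcal N$ be nonempty, and let $\Delta\ge1$ be the largest number of points of $W$ detected by one point of $W$. Join two distinct points of $W$ if either detects the other. This graph has average degree at most $2(\Delta-1)$. By Tur\'an's theorem it has an independent set of size at least $|W|/(2\Delta)$. An independent set is a system \eqref{system}, so $\Delta\ge|W|/(2A)$.

We can thus choose points successively, each detecting at least a fraction $1/(2A)$ of those not yet detected. After at most $1+2A\log|\mathcal N|$ steps, all of $\mathcal N$ is detected. The corresponding forms satisfy $\max_j|y_j(x)|\ge1/r-\eta=1/R$ on the unit sphere.
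\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Put $R=(1+\vp)r$ and $\delta=\vp/(4nR)$. Identify $E\in\B_n$ with $\R^n$ through an Auerbach basis. The forms of Lemma \ref{norming} then have coordinates in $[-1,1]$. By repeating forms, we may take $k$ independent of $E$. Round each coordinate to a fixed $\delta$-net of $[-1,1]$ with $\lceil1/\delta\rceil\le9nr/\vp$ elements. The rounded forms satisfy $|\tilde y_j(x)-y_j(x)|\le\delta n\|x\|$. Hence $\max_j|\tilde y_j|$ is a norm whose distance to $E$ is at most
\begin{equation}\label{round}
\frac{1+\delta n}{1/R-\delta n}\le R\,\frac{1+\vp/4}{1-\vp/4}<(1+\vp)^2r.
\end{equation}
At most $e^{kn\Lambda}$ norms arise in this way, which proves \eqref{up}.

For \eqref{low} we use the subset construction and the counting of operators from \cite[\S\S1--2]{Pi}, applied to a ball with an arbitrary center. Take a system \eqref{system} with $R$ in place of $r$ and $K=A(n,R)$. Let $\|x\|_0=\max\{\delta_0|x|,\max_j|y_j(x)|\}$, where $|\cdot|$ is the Euclidean norm and $\delta_0>0$ is so small that $\|x_i\|_0=1$ for all $i$. For $S\subset\{1,\dots,K\}$, let $E_S$ be $\R^n$ with the norm
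\begin{equation}\label{ES}
\|x\|_S=\max\big\{\|x\|_0/R,\ \max_{j\in S}|y_j(x)|\big\}.
\end{equation}
Then $\|x\|_S\le\|x\|_0$, and $\|x_i\|_S$ equals $1$ if $i\in S$ and $1/R$ otherwise.

Fix $E\in\B_n$. For each $S$ with $d(E_S,E)<r$, choose $u_S:\R^n\to E$ with $\|x\|_S/r\le\|u_Sx\|\le\|x\|_S$. These maps are contractions from $(\R^n,\|\cdot\|_0)$ to $E$. If $i\in S\setminus S'$, then
\[
\|(u_S-u_{S'})x_i\|\ge1/r-1/R=\vp/R.
\]
By the volume bound there are at most $(1+2R/\vp)^{n^2}\le e^{n^2\Lambda}$ such sets $S$. Thus $N(\B_n,r)\ge2^Ke^{-n^2\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (upper bound)]
For $1<r'<r$, inequality \eqref{up} and Theorem \ref{rank} bound the upper limit by $\kappa(r')$. Let $r'\uparrow r$.
\end{proof}

For the packing number we use Gluskin's method \cite{Gl}, as in \cite{LRT}. When the number of random vertices is much larger than $n$, it can be run with no loss of constants.

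\begin{lem}\label{gluskin}
Let $\lambda>1$ and $0<\theta_0<\theta<1/\lambda$. Let $W\subset B$ be symmetric convex bodies in $\R^n$, and let $L\ge1$ be an integer. For $x\in W^L$, put
\[
B_x=\conv(\theta_0B\cup\{\pm x_1,\dots,\pm x_L\}).
\]
Suppose that $\vol B_x\le\theta^n\vol W$ for every $x\in W^L$. Then, among the spaces with unit balls $B_x$, there are at least $\exp(cnL-Cn^2)$ at mutual distance at least $\lambda^2$. Here $c,C>0$ depend only on $\lambda,\theta_0,\theta$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $q=(\lambda+\eta)\theta<1$. Fix $x'\in W^L$, and let $x$ be uniform in $W^L$. The set
\[
U=\{u\mid |\det u|=1,\ u(\theta_0B)\subset\lambda B_{x'}\}
\]
contains an $\eta$-net, for the operator norm from $B$ to $B_{x'}$, with at most $C_1^{n^2}$ elements, where $C_1=1+2\lambda/(\theta_0\eta)$. Suppose that $|\det u|=1$ and $uB_x\subset\lambda B_{x'}$. Then $u\in U$, so some $u'$ in the net maps every $x_i$ into $(\lambda+\eta)B_{x'}$. For a given $u'$ this has probability at most $q^{nL}$, because $u'$ preserves volume.

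If $d(B_x,B_{x'})<\lambda^2$, there is a map $u$ with $|\det u|=1$ and $\|u\|\|u^{-1}\|<\lambda^2$, and one of these two norms is less than $\lambda$. For independent uniform $x,x'$, this event therefore has probability at most $p=2C_1^{n^2}q^{nL}$. Take $J=\lceil p^{-1/2}\rceil$ independent samples. Since $\binom J2p<1$, with positive probability all their mutual distances are at least $\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (lower bound)]
The uniform probability $\sigma$ on the unit sphere of $\R^D$, $D\ge3$, satisfies
\begin{equation}\label{cap}
\sigma\{\xi\mid\xi_1^2+\xi_2^2>t^2\}=(1-t^2)^{D/2-1}\qquad(0<t<1).
\end{equation}
Let $W=B$ be the Euclidean unit ball of $\R^n$. Take $\lambda=r$, $0<\theta_0<\theta<1/r$, and
$L=\lfloor(\theta-\theta_0)(1-\theta_0^2)^{1-n/2}\rfloor$.
Urysohn's inequality and \eqref{cap} give
\[
\Big(\frac{\vol B_x}{\vol B}\Big)^{1/n}
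\le\int\max\{\theta_0,\max_i|\langle x_i,\xi\rangle|\}\,d\sigma(\xi)
\le\theta_0+L(1-\theta_0^2)^{n/2-1}\le\theta.
\]
By Lemma \ref{gluskin}, $\log M(\B_n,r^2)\ge cnL-Cn^2$. The lower limit in the theorem is therefore at least $-\frac12\log(1-\theta_0^2)$. Let $\theta_0\uparrow1/r$.
\end{proof}

\begin{rem}
With $a=a(r)$ we have $\alpha(r)=\log(1+2a)$. The function $H(a)-\log(1+2a)$ has derivative $\log(1+1/a)-2/(1+2a)>0$ and tends to $1-\log2$ at infinity. This gives the bound on $\kappa-\alpha$ stated in the introduction.
\end{rem}

\begin{rem}
By Lemma \ref{norming}, Theorem \ref{rank} and duality, every symmetric convex body $B\subset\R^n$ satisfies $P\subset B\subset rP$ for a symmetric polytope $P$ with at most $e^{(\kappa(r)+o(1))n}$ vertices. The exponent given by \cite[Theorem 1.1]{Bar} is $H(b)$, where $b>0$ solves $H(b)=bH'(a(r))$. Since $H$ is strictly concave and $H(0)=0$, we have $b>a(r)$. Moreover $b\sim e\,a(r)$ as $r\to\infty$.
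\end{rem}

\begin{rem}
By Theorem \ref{equiv}, the nonincreasing functions
\[
r\mapsto\limsup_n n^{-1}\log\log N(\B_n,r),\qquad r\mapsto\limsup_n n^{-1}\log A(n,r)
\]
agree outside a countable set. The same is true of the lower limits. Thus replacing $\kappa$ by $\alpha$ in Theorem \ref{main} would prove that random antipodal spherical codes have the optimal exponential size, which is an open problem. For spherical codes, bounds below $\kappa(r)$ are known; see \cite{KL} and, for recent progress, \cite{Bg,Sa}. They use positive definiteness.
\end{rem}

\noindent{\bf Problem.} Do those sharper bounds hold for $A(n,r)$? Can $A(n,r)$ be exponentially larger than its analogue for Gram matrices?

\section{Local entropy in the full range}\label{s2}

Two spaces in an open ball of radius $R$ are at distance less than $R^2$. The range in the following theorem therefore cannot be enlarged.

\begin{thm}\label{local}
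Let $R>1$ and $1<r<R^2$. There are $c>0$ and $n_0$ such that, for every $n\ge n_0$ and every $E\in\B_n$, the ball $\{F\mid d(E,F)<R\}$ contains at least $\exp\exp(cn)$ spaces at mutual distance at least $r$.
\end{thm}

We use Pisier's regular version of Milman's ellipsoid \cite[Chapter 7]{Pv}. There is an absolute constant $C_0$ such that every symmetric convex body $B\subset\R^n$ admits a centered ellipsoid $\mathcal D$ with the following property. For all $s\ge1$, the body $B$ is covered by at most $e^{C_0n/s}$ translates of $s\mathcal D$, and $\mathcal D$ is covered by at most $e^{C_0n/s}$ translates of $sB$.

\begin{proof}[Proof of Theorem \ref{local}]
Put $\lambda=\sqrt r$ and choose $1/R<\theta_0<\theta<1/\lambda$. Fix an integer $s$ so large that $e^{(2C_0+1)/s}(\theta_0+1/s)\le\theta$. Let $B$ be the unit ball of $E$, and set
\[
W=B\cap s\mathcal D,\qquad L=\lfloor\tfrac12e^{n/s^7}\rfloor.
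\]
By the Brunn--Minkowski inequality and symmetry, $\vol(B\cap(z+s\mathcal D))$ is largest at $z=0$. Hence $\vol B\le e^{C_0n/s}\vol W$.

Let $x\in W^L$ and $P=\conv\{\pm x_i\}$. We cover $P$ by Maurey's sampling argument. Each point of $P$ is the mean of a random vector with values in $\{\pm x_i\}\subset s\mathcal D$. The average of $s^6$ independent copies differs from this mean by at most $s/s^3$, in quadratic mean for the norm of $\mathcal D$. So $P$ is covered by at most $(2L)^{s^6}\le e^{n/s}$ translates of $s^{-2}\mathcal D$, and hence by at most $e^{(C_0+1)n/s}$ translates of $s^{-1}B$. Since $B_x\subset\theta_0B+P$,
\[
\vol B_x\le e^{(C_0+1)n/s}(\theta_0+1/s)^n\vol B\le\theta^n\vol W.
\]
Lemma \ref{gluskin} now gives the required family. It lies in the given ball because $\theta_0B\subset B_x\subset B$.
\end{proof}

\section{The operator space case}\label{s3}

In this section the scalars are complex. Let $OS_n$ be the class of $n$-dimensional operator spaces; see \cite{ER} for background. For $u:E\to F$, write $u_m=\mathrm{Id}\otimes u:M_m(E)\to M_m(F)$, and let $d_m(E,F)=\inf\|u_m\|\|(u^{-1})_m\|$. It is shown in \cite{Pi} that $\log\log N(OS_n,d_m,r)$ has order $nm^2$. We obtain the exponents of Theorem \ref{main}, with the real dimension $2nm^2$ of $M_m(E)$ in place of $n$. The case $m=1$ covers complex Banach spaces.

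\begin{thm}\label{os}
For every $r>1$ and $\vp>0$ there is $n_0$ such that, for all $n\ge n_0$ and all $m\ge1$,
\[
\alpha(r)-\vp\le\frac{\log\log N(OS_n,d_m,r)}{2nm^2}\le\kappa(r)+\vp.
\]
\end{thm}

\begin{proof}[Proof of the upper bound]
Let $E\subset B(\mathcal H)$, and let $y$ be a real linear form of norm one on $M_m(E)$. There is a complete contraction $v:E\to M_m$ such that $|y(x)|\le\|v_m(x)\|$ for all $x$. Indeed, the Hahn--Banach theorem and the GNS construction give $y(x)=\mathrm{Re}\langle\pi_m(x)\xi,\zeta\rangle$, for a representation $\pi$ of $B(\mathcal H)$ and unit vectors $\xi,\zeta$. It suffices to compress $\pi$ between the spans of the $m$ components of $\xi$ and of $\zeta$.

Choose $r'>1$ and $0<\eta\le1$ with $(1+\eta)^2r'=r$, and put $R=(1+\eta)r'$. Lemma \ref{norming}, applied to the real space $M_m(E)$, yields complete contractions $v^1,\dots,v^k:E\to M_m$ with
\[
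\max_j\|v^j_m(x)\|\ge\|x\|/R,\qquad k\le6nm^2A(2nm^2,r')\log(5r'/\eta).
\]
Let $(e_i)$ be an Auerbach basis of $E$. Its coordinate forms are complete contractions, so $\|z_i\|\le\|x\|$ whenever $x=\sum z_i\otimes e_i$. Put $\delta=\eta/(4nR)$, and round each $v^j(e_i)$ to a fixed $\delta$-net of the unit ball of $M_m$. This changes $v^j_m(x)$ by at most $\delta n\|x\|$. As in \eqref{round}, we obtain a subspace of $\ell_\infty^k(M_m)$ at $d_m$-distance less than $r$ from $E$.

At most $(3/\delta)^{2m^2nk}$ subspaces arise. Hence
\[
\log\log N(OS_n,d_m,r)\le\log A(2nm^2,r')+O_{r,\eta}(\log(2nm)).
\]
Apply Theorem \ref{rank}, with $r'$ close to $r$.
\end{proof}

For $s,t\in(M_m)^n$, put $[s,t]=\|\sum_js_j\otimes\overline{t_j}\|$, which is symmetric in $s$ and $t$. The next lemma follows Pisier's approach to separated quantum expanders \cite{Pq}. To reach the spherical exponent, we use a sphere in place of tuples of unitaries and we truncate the test matrices.

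\begin{lem}\label{qe}
Let $0<\theta<1$ and $0<\gamma<-\log(1-\theta^2)$. For $n\ge n_0(\theta,\gamma)$ and every $m$, there is a finite set $\mathcal T\subset(M_m)^n$ with $|\mathcal T|\ge e^{\gamma nm^2}$ such that $[s,s]=1$ and $[s,t]\le\theta$ for all distinct $s,t\in\mathcal T$.
\end{lem}

\begin{proof}
Choose $0<\theta'<\theta$ with $-\log(1-\theta'^2)>\gamma$, and then $\delta>0$ with $(1+\delta)\theta'+8\delta\le\theta$. Let $\tau$ be the normalized trace on $M_m$, with associated norms $\|\cdot\|_p$. Give $(M_m)^n$ the inner product $\langle s,t\rangle=\sum\tau(s_jt_j^*)$, with norm $|\cdot|$, and let $\sigma$ be uniform on its unit sphere. Call a unit vector $s$ good if
\[
\Big\|\sum s_jzs_j^*-\tau(z)I\Big\|_2\le\delta^3\|z\|_2\qquad(z\in M_m).
\]

We first check that the good vectors have measure at least $1/2$ for large $n$, uniformly in $m$. This is a known moment argument (see \cite{HT,Pq}). Let $g_j,g_j'$ be independent matrices with independent centered complex Gaussian entries of variance $1/m$, and let $Y=\sum g_j\otimes\overline{g_j'}$. Symmetrization, followed by the rotation $(g,g')\mapsto(g+g',g-g')/\sqrt2$, gives
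\[
\E\Big\|\sum(g_j\otimes\overline{g_j}-\E\,g_j\otimes\overline{g_j})\Big\|\le2\E\|Y\|.
\]
By Wick's formula, the numbers $c_{\mathbf j}=\E\tr(g_{j_1}^*g_{j_2}\cdots g_{j_{2p-1}}^*g_{j_{2p}})$ lie between $0$ and $c=\E\tr(g_1^*g_1)^p$. Their sum is $n^pc$. Thus $\E\tr(Y^*Y)^p=\sum c_{\mathbf j}^2\le n^pc^2$. With $p=m$, the standard Gaussian norm estimate gives
\[
\E\|Y\|\le\sqrt n\,(m\E\|g_1\|^{2m})^{1/m}\le C\sqrt n.
\]
Now $\E\,g_jzg_j^*=\tau(z)I$, the variable $|g|^2/n$ has mean $1$ and variance $1/(nm^2)$, and $g/|g|$ has law $\sigma$. The assertion follows from Markov's inequality.

Let $s,t$ be good, and put $\beta(z,w)=\sum\tau(ws_jzt_j^*)=\langle wsz,t\rangle$. Then $[s,t]$ is the supremum of $|\beta(z,w)|$ over $\|z\|_2,\|w\|_2\le1$. Polar decomposition and Cauchy--Schwarz give
\begin{equation}\label{beta}
\begin{aligned}
|\beta(z,w)|&\le\Big(\sum\tau(|w|s_j|z^*|s_j^*)\Big)^{1/2}\Big(\sum\tau(|w^*|t_j|z|t_j^*)\Big)^{1/2}\\
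&\le\|z\|_1\|w\|_1+\delta^3\|z\|_2\|w\|_2.
\end{aligned}
\end{equation}
Take a $\delta$-net $\mathcal N$, for $\|\cdot\|_2$, in the set $\{z\mid\|z\|_2\le1,\ \|z\|\le1/\delta\}$, with $|\mathcal N|\le(3/\delta)^{2m^2}$. If $\|z\|_2\le1$, deleting the singular values above $1/\delta$ changes $z$ by at most $\delta$ in $\|\cdot\|_1$. So some $z'\in\mathcal N$ satisfies $\|z-z'\|_1\le2\delta$ and $\|z-z'\|_2\le2$. By \eqref{beta},
\[
[s,t]\le8\delta+\max_{z,w\in\mathcal N}|\langle wsz,t\rangle|.
\]
For $z,w\in\mathcal N$, the goodness of $s$ gives
\[
|wsz|^2=\sum\tau(w^*w\,s_jzz^*s_j^*)\le1+\delta^3\|w^*w\|_2\|zz^*\|_2\le1+\delta.
\]
By \eqref{cap}, for each good $s$ the set of good $t$ with $[s,t]>\theta$ therefore has measure at most
\[
q=(3/\delta)^{4m^2}(1-\theta'^2)^{nm^2-1}.
\]
Greedy selection gives at least $1/(2q)$ good vectors with $[s,t]\le\theta$ for $s\ne t$. This number exceeds $e^{\gamma nm^2}$ for large $n$, uniformly in $m$. Finally, $[s,s]\ge1$, as one sees by taking $z=w=I$. Divide each selected $s$ by $[s,s]^{1/2}$.
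\end{proof}

\begin{proof}[Proof of Theorem \ref{os} (lower bound)]
Let $R>r$, and apply Lemma \ref{qe} with $\theta=1/R$. For $x=\sum z_j\otimes e_j$, with matrix coefficients of any size, put
\[
\|x\|_0=\max\Big\{\delta_0\max_j\|z_j\|,\ \max_{t\in\mathcal T}\Big\|\sum z_j\otimes\overline{t_j}\Big\|\Big\}.
\]
Here $\delta_0>0$ is so small that $x_s=\sum s_j\otimes e_j$ has norm one for every $s\in\mathcal T$. For $S\subset\mathcal T$, define $\|x\|_S$ by \eqref{ES}, with $\|\sum z_j\otimes\overline{t_j}\|$, $t\in S$, in place of the moduli of the forms. These are operator space structures on $\C^n$, realized by block diagonal matrices. Again $\|x_s\|_S$ is $1$ for $s\in S$ and $1/R$ otherwise.

The proof of \eqref{low} now applies, with the norm $u\mapsto\|u_m\|$ on a space of real dimension $2n^2$. It gives
\[
N(OS_n,d_m,r)\ge2^{|\mathcal T|}\Big(1+\frac{2rR}{R-r}\Big)^{-2n^2}.
\]
Take $R$ close to $r$ and $\gamma$ close to $2\alpha(R)$.
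\end{proof}

\section{What happens at the largest radii?}\label{s4}

We return to real scalars. By John's theorem, covering is trivial beyond radius $\sqrt n$ and packing is trivial beyond distance $n$. For fixed small $\delta$, the lower bounds for $\log N(\B_n,\delta\sqrt n)$ derived in \cite{Pi} from Gluskin's method and \cite{LRT} have order $n^2$. In fact the power of $n$ tends to infinity as $\delta\to0$.

\begin{thm}\label{poly}
There is an absolute constant $C$ such that, for $0<\delta<1/3$, all limit points of $\log\log N(\B_n,\delta\sqrt n)/\log n$ lie between $1/(\sqrt2\,\delta)$ and $1/(4\delta^2)+C/\delta$.
\end{thm}

\begin{proof}
For the lower bound, let $k=\lceil1/(\sqrt2\,\delta)\rceil\ge3$, and let $p\sim n/2$ be the largest prime not exceeding $n/2$. To each $f\in\mathbb F_p[z]$ of degree at most $k$ with $f(0)=0$, attach the unit vector $p^{-1/2}(e^{2\pi if(z)/p})_{z\in\mathbb F_p}$ in $\C^p\subset\R^n$. For $p>k$, Weil's bound \cite{We} says that distinct vectors have inner products of modulus at most $(k-1)/\sqrt p$. Hence $A(n,(1+\vp)\delta\sqrt n)\ge p^k$ for a fixed small $\vp$ and large $n$. Apply \eqref{low}.

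For the upper bound, take $k=\lfloor1/(4\delta^2)\rfloor+1$ and $l=\lceil4\sqrt k\rceil$. Choose $0<\delta'<\delta$ with $4\delta'^2k>1$. As $n\to\infty$,
\[
T_l(\delta'\sqrt n)^2\frac{D_k}{D_{k+l}}\longrightarrow\frac{(4\delta'^2k)^l}4\prod_{j=1}^l\Big(1+\frac jk\Big)>2.
\]
Theorem \ref{rank} gives $A(n,\delta'\sqrt n)=O(n^{k+l})$. By \eqref{up}, the upper limit is at most $k+l+2$.
\end{proof}

Gluskin \cite{Gl} proved that the diameter of $\B_n$ is at least $cn$. Lassak and Szarek \cite[\S3.2]{LS} ask whether the upper bound $n$ can be improved by a constant factor. It can, so packing becomes trivial well before distance $n$.

\begin{thm}\label{diam}
There is an absolute constant $\theta<1$ such that $d(E,F)\le\theta n$ for all $n\ge2$ and all $E,F\in\B_n$.
\end{thm}

The point of the following lemma is that $C$ does not depend on $\vp$.

\begin{lem}\label{far}
Let $B\subset\R^n$ be a symmetric convex body whose ellipsoid of maximal volume is the Euclidean unit ball, and let $\vp=2^{-j}$ with $j\ge1$ an integer. Then
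\[
\Sigma=\{\xi\in n^{-1/2}B\mid|\xi|^2\ge1-\vp^2\}
\]
contains a Euclidean $\vp$-net with at most $C^n$ points, where $C\ge1$ is absolute.
\end{lem}

\begin{proof}
John's theorem gives a probability $\mu$ on Euclidean unit vectors $y\in B^\circ$ such that $\xi\mapsto f_\xi$, where $f_\xi(y)=\sqrt n\langle\xi,y\rangle$, is an isometry from $\ell_2^n$ into $L_2(\mu)$. For $\xi\in\Sigma$ we have $|f_\xi|\le1$. Since $|b-b'|\le1-bb'$ for $b,b'\in[-1,1]$, any $\xi,\xi_0\in\Sigma$ satisfy
\[
\|f_\xi-f_{\xi_0}\|_1\le1-\langle\xi,\xi_0\rangle\le\vp^2+\tfrac12|\xi-\xi_0|^2.
\]
Fix $\xi_0\in\Sigma$ and $\vp\le\rho\le1$, and let $\Sigma'=\{\xi\in\Sigma\mid|\xi-\xi_0|\le2\rho\}$. For $\xi\in\Sigma'$, the function $h=f_\xi-f_{\xi_0}$ has $\|h\|_1\le3\rho^2$ and $\|h\|_2\le2\rho$. Hence $\|h\|_{4/3}\le\sqrt6\,\rho^{3/2}$.

Let $g$ be a standard Gaussian vector and $G(y)=\langle g,y\rangle$. Then $\E\|G\|_{L_4(\mu)}\le3^{1/4}$ and $\langle\xi-\xi_0,g\rangle=\sqrt n\int hG\,d\mu$. By H\"older's inequality,
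\[
\E\sup_{\xi\in\Sigma'}\langle\xi-\xi_0,g\rangle\le4\rho^{3/2}\sqrt n.
\]
By Sudakov's inequality, $\Sigma'$ contains a $\rho$-net with at most $e^{C_1\rho n}$ points, with $C_1$ absolute. The diameter of $\Sigma$ is at most $2$. Applying the estimate successively for $\rho=1,\frac12,\dots,\vp$ gives an $\vp$-net with at most $e^{2C_1n}$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
Realize $E$ and $F^*$ on $\R^n$ so that both unit balls are in the position of Lemma \ref{far}. Then $B_F\subset B_2^n\subset B_E$. For every orthogonal $u$ we thus have $\|u^{-1}:F\to E\|\le1$, while
\[
\|u:E\to F\|=n\max\{\langle u\xi,\zeta\rangle\mid\xi\in n^{-1/2}B_E,\ \zeta\in n^{-1/2}B_{F^*}\}.
\]
Here $|\xi|,|\zeta|\le1$. If $\langle u\xi,\zeta\rangle>1-\vp^2/2$, then $|\xi|^2,|\zeta|^2\ge1-\vp^2$ and $|u\xi-\zeta|\le\vp$. In that case some points $\xi',\zeta'$ of the two nets given by Lemma \ref{far} satisfy $|u\xi'-\zeta'|\le3\vp$.

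Choose $u$ according to Haar measure. Since $|\xi'|\ge1/2$, the last event has probability at most $(C'\vp)^{n-1}$ for each pair $\xi',\zeta'$, with $C'$ absolute. For $n\ge2$, the total probability is at most
\[
C^{2n}(C'\vp)^{n-1}\le(C^4C'\vp)^{n-1}.
\]
This is less than $1$ for a small absolute $\vp=2^{-j}$. Hence $d(E,F)\le(1-\vp^2/2)n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{AFM} S. Arya, G. D. da Fonseca and D. M. Mount, Economical convex coverings and applications, arXiv:2303.08349.

\bibitem{Bg} A. Barg, Comments on the recent improvements of the MRRW bounds, arXiv:2609.01860.

\bibitem{Bt} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{Bar} A. Barvinok, Thrifty approximations of convex bodies by polytopes, \emph{Int. Math. Res. Not.} 2014, no. 16, 4341--4356.

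\bibitem{Br} E. M. Bronshtein, $\vp$-entropy of affine-equivalent convex bodies and Minkowski's compactum (Russian), \emph{Optimizatsiya} 22 (39) (1978), 5--11.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford Univ. Press, 2000.

\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{Gl} E. D. Gluskin, The diameter of the Minkowski compactum is roughly equal to $n$, \emph{Funktsional. Anal. i Prilozhen.} 15 (1981), no. 1, 72--73.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, \emph{Doc. Math.} 4 (1999), 341--450.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Problems Inform. Transmission} 14 (1978), 1--17.

\bibitem{LS} M. Lassak and S. J. Szarek, Banach--Mazur distance and related methods of comparing convex bodies, arXiv:2611.21947.

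\bibitem{LRT} A. E. Litvak, M. Rudelson and N. Tomczak-Jaegermann, On approximations by projections of polytopes with few facets, arXiv:1209.6281.

\bibitem{Mac} F. S. Macaulay, Some properties of enumeration in the theory of modular systems, \emph{Proc. London Math. Soc.} 26 (1927), 531--555.

\bibitem{Mi} T. Milo, Perturbed triangular matrices have high rank: proof and applications, arXiv:2612.14876.

\bibitem{NNR} M. Nasz\'odi, F. Nazarov and D. Ryabogin, Fine approximation of convex bodies by polytopes, \emph{Amer. J. Math.} 142 (2020), 809--820.

\bibitem{Pv} G. Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge Univ. Press, 1989.

\bibitem{Pq} G. Pisier, Quantum expanders and geometry of operator spaces, \emph{J. Eur. Math. Soc.} 16 (2014), 1183--1219.

\bibitem{Pi} G. Pisier, On the metric entropy of the Banach--Mazur compactum, \emph{Mathematika} 61 (2015), 179--198; arXiv:1306.5325.

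\bibitem{Sa} A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.

\bibitem{We} A. Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. USA} 34 (1948), 204--207.

\end{thebibliography}
\end{document}
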